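\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of German's \\ split transference inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bPsi}{\underline{\Psi}}
\newcommand{\aPsi}{\overline{\Psi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
  In arXiv:1105.5823 O.\,N.~German bounded the second regular and uniform Diophantine exponents of a real matrix in terms of the first ones. We give a short proof of both theorems. A box with sides determined by the first two successive minima contains no nonzero integer point, and this yields a linear inequality between the logarithms of the minima. The regular theorem is this inequality taken at best approximations. The uniform theorem is a linear combination of it with Minkowski's inequality.
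\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, where $d=m+n\geq3$. We are interested in integer points lying close to the space $\cL$ of solutions of
\begin{equation} \label{eq:system}
  \Theta\vec x=\vec y,\qquad\vec x\in\R^m,\quad\vec y\in\R^n.
\end{equation}
Throughout, $|\cdot|$ is the sup-norm, and we agree that $1/0=\infty$ and $1/\infty=0$.

\begin{definition} \label{def:first}
  Consider the inequalities
  \begin{equation} \label{eq:first}
    |\vec x|\leq t,\qquad|\Theta\vec x-\vec y|\leq t^{-\gamma}
  \end{equation}
  in a nonzero unknown $(\vec x,\vec y)\in\Z^d$. The \emph{regular exponent} $\gb_1$ of $\Theta$ is the supremum of those $\gamma$ for which they are solvable for some arbitrarily large $t$. The \emph{uniform exponent} $\ga_1$ is the supremum of those $\gamma$ for which they are solvable for all large $t$.
\end{definition}

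Transference inequalities compare $\gb_1$, $\ga_1$ with the exponents $\gb_1^\ast$, $\ga_1^\ast$ of the transpose $\tr\Theta$. German \cite{G_split} (see also the journal version \cite{G_acta}) decomposed several of them into chains of inequalities between intermediate exponents. His two main theorems supply the first link of each chain. We reprove both, for all $m$, $n$ and under the original hypotheses. The only result we quote in the proof is Minkowski's second theorem.

Section \ref{sec:known} lists the transference inequalities in question, and Section \ref{sec:inter} states the two theorems. In Section \ref{sec:schmidt} we rewrite them in terms of successive minima, and we compare our argument with the earlier ones. The proof is in Section \ref{sec:proofs}.

\section{Known inequalities} \label{sec:known}

\subsection{Regular exponents}

The basic estimate
\[ \gb_1^\ast\geq\frac{n\gb_1+n-1}{(m-1)\gb_1+m} \]
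is due to Khintchine \cite{khintchine} for $\min(m,n)=1$ and to Dyson \cite{dyson} in general. For $\min(m,n)=1$ Bugeaud and Laurent \cite{BL} sharpened it by bringing in the uniform exponent. German \cite{G_moscow} extended their refinement to matrices: unless $\cL\cap\Z^d$ has rank one,
\begin{equation} \label{eq:known_regular}
  \begin{aligned}
    \gb_1^\ast & \geq\frac{(n-1)(1+\gb_1)-(1-\ga_1)}{(m-1)(1+\gb_1)+(1-\ga_1)}\,, \\
    \gb_1^\ast & \geq\frac{(n-1)(1+\gb_1^{-1})-(\ga_1^{-1}-1)}{(m-1)(1+\gb_1^{-1})+(\ga_1^{-1}-1)}\,.
  \end{aligned}
\end{equation}

\subsection{Uniform exponents}

The first results here are those of Jarn\'{\i}k \cite{jarnik} and Apfelbeck \cite{apfelbeck}. German \cite{G_moscow} strengthened them to
\begin{equation} \label{eq:known_uniform}
  \ga_1^\ast\geq\frac{n-1}{m-\ga_1}\quad\text{if }\ga_1\leq1,\qquad\quad
  \ga_1^\ast\geq\frac{n-\ga_1^{-1}}{m-1}\quad\text{if }\ga_1\geq1.
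\end{equation}
For $\min(m,n)=1$ Schmidt and Summerer \cite{SS_jarnik} found another proof of \eqref{eq:known_uniform}, and in that case the bounds are optimal \cite{marnat,SS_jarnik}. The survey \cite{G_survey} gives a fuller account.

\section{Intermediate exponents} \label{sec:inter}

Let $\vec e_1,\ldots,\vec e_m$ be the standard basis of $\R^m$. The vectors $\pmb\ell_i=(\vec e_i,\Theta\vec e_i)$ form a basis of $\cL$. For $\sigma\subseteq\{1,\ldots,m\}$ write $\vec L_\sigma=\bigwedge_{i\in\sigma}\pmb\ell_i$, the empty product being $1$. The next definition comes from Laurent \cite{laurent} for $m=1$ and from German \cite{G_dyson} in general.

\begin{definition} \label{def:inter}
  Let $1\leq p\leq d-1$ and $k_0=\max(0,m-p)$. The exponents $\gb_p$ and $\ga_p$ are defined as in Definition \ref{def:first}, with \eqref{eq:first} replaced by the inequalities
  \begin{equation} \label{eq:inter}
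    \max_{\#\sigma=k}|\vec L_\sigma\wedge\vec Z|\leq t^{1-(k-k_0)(1+\gamma)},\qquad k=0,\ldots,m,
  \end{equation}
  in a nonzero unknown $\vec Z\in\wedge^p(\Z^d)$.
\end{definition}

For $p=1$ the two definitions agree \cite{G_dyson}. We use Definition \ref{def:inter} only for $p=2$. The statements to be proved are Theorems 2 and 3 of \cite{G_split}.

\begin{theorem}[German] \label{t:regular}
  Assume that the rank of $\cL\cap\Z^d$ is not one. If $m=1$, then
  \begin{equation} \label{eq:regular_1}
    \gb_2\geq\frac{\gb_1+\ga_1}{1-\ga_1}\,.
  \end{equation}
  If $m\geq2$, then
  \begin{equation} \label{eq:regular_2}
    \gb_2\geq\frac{\ga_1-1}{2+\gb_1-\ga_1}\quad(\text{for }\ga_1\neq\infty)
    \qquad\text{and}\qquad
    \gb_2\geq\frac{1-\ga_1^{-1}}{\gb_1^{-1}+\ga_1^{-1}}\,.
  \end{equation}
\end{theorem}

\begin{theorem}[German] \label{t:uniform}
  If $m=1$, then
  \begin{equation} \label{eq:uniform_1}
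    \ga_2\geq\frac1{1-\ga_1}-\frac{n-2}{n-1}\,.
  \end{equation}
  If $m\geq2$, then
  \begin{equation} \label{eq:uniform_2}
    \ga_2\geq
    \begin{cases}
      \dfrac{1-n}{n+(d-2)(1-\ga_1)^{-1}} & \text{for }\ga_1\leq1, \\[3ex]
      \dfrac{m-1}{n+(d-2)(\ga_1-1)^{-1}} & \text{for }\ga_1\geq1.
    \end{cases}
  \end{equation}
\end{theorem}

The remaining links of the chains are in \cite{G_dyson}. There $\gb_{p+1}$ is bounded in terms of $\gb_p$, and $\gb_{d-1}$ is identified with $\gb_1^\ast$, and the same is done for the uniform exponents. Together with those links, Theorem \ref{t:regular} gives \eqref{eq:known_regular} and Theorem \ref{t:uniform} gives \eqref{eq:known_uniform}.

\section{Schmidt's exponents} \label{sec:schmidt}

We work with the parametric geometry of numbers of Schmidt and Summerer \cite{SS}, rescaling only one group of coordinates, as Roy does in \cite{roy}. For $\vec z=(\vec x,\vec y)\in\R^d$ and $R>1$ put
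\[ \xi(\vec z)=|\vec x|,\qquad\eta(\vec z)=|\Theta\vec x-\vec y|,\qquad
   \|\vec z\|_R=\max\big(\xi(\vec z),R\,\eta(\vec z)\big). \]
Let $\lambda_i=\lambda_i(R)$ be the least $\lambda$ such that $\Z^d$ has $i$ linearly independent points of norm at most $\lambda$, and set
\[ f_i=f_i(R)=\frac{\ln\lambda_i}{\ln R}\,. \]
Minkowski's second theorem \cite[Chapter VIII]{cassels} says that $\lambda_1\cdots\lambda_d$ times the volume of the unit ball is at most $2^d$. Here this volume is $2^dR^{-n}$, so $\lambda_1\lambda_2^{d-1}\leq R^n$. Also, every nonzero integer point has norm at least $1$. Thus
\begin{equation} \label{eq:mink}
  0\leq f_1\leq f_2,\qquad f_1+(d-1)f_2\leq n.
\end{equation}
With all limits taken as $R\to\infty$, put
\[ \begin{aligned}
     a & =\limsup f_1, & \qquad A & =\limsup(f_1+f_2), \\
     b & =\liminf f_1, & \qquad B & =\liminf(f_1+f_2).
   \end{aligned} \]
Then $0\leq b\leq a\leq n/d<1$. The following proposition is the elementary part of the correspondence established in \cite{G_dyson}, and it is the only part we need.

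\begin{proposition} \label{prop:dictionary}
  We have $a=(1+\ga_1)^{-1}$ and $b=(1+\gb_1)^{-1}$. Further, let $\delta=1$ if $m=1$ and $\delta=0$ if $m\geq2$. Then $A\geq B\geq\delta$ and
  \begin{equation} \label{eq:dictionary}
    1+\ga_2\geq(A-\delta)^{-1},\qquad1+\gb_2\geq(B-\delta)^{-1}.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $\gamma>-1$, $t>1$ and $R=t^{1+\gamma}$. Then \eqref{eq:first} reads $\|\vec z\|_R\leq t$, so it is solvable exactly when $f_1(R)\leq(1+\gamma)^{-1}$. This gives the formulas for $a$ and $b$.

  For $p=2$ we have $k_0=m-2+\delta$, and the right-hand side of \eqref{eq:inter} is $tR^{\delta}R^{m-2-k}$. Choose independent integer points $\vec z_i=(\vec x_i,\vec y_i)$ of norm $\lambda_i$, $i=1,2$, and let $\vec Z=\vec z_1\wedge\vec z_2$. Each $\vec z_i$ is the sum of $(\vec x_i,\Theta\vec x_i)\in\cL$, which has length $O(\lambda_i)$, and a remainder of length at most $\lambda_i/R$. Expand $\vec L_\sigma\wedge\vec Z$, where $\#\sigma=k$, accordingly. As $\dim\cL=m$, a nonzero term has at least $k+2-m$ remainders among its $k+2$ factors. Hence
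  \[ |\vec L_\sigma\wedge\vec Z|\leq C\lambda_1\lambda_2R^{m-2-k},\qquad C=C(\Theta). \]
  For $m=1$, $k=0$ the left-hand side is at least $1$, so $B\geq1$. For $m\geq2$ the bound $B\geq0$ is clear. Finally, $\vec Z$ satisfies \eqref{eq:inter} whenever $CR^{f_1+f_2-\delta}\leq t$. This holds for all large $t$ if $(1+\gamma)^{-1}>A-\delta$, and for some arbitrarily large $t$ if $(1+\gamma)^{-1}>B-\delta$.
\end{proof}

In terms of
\[ h=\max(a,1-a)\geq\tfrac12 \]
each of German's theorems becomes a single inequality.

\begin{theorem} \label{t:B}
  If the rank of $\cL\cap\Z^d$ is not one, then $B\leq2b+(a-b)/h$.
\end{theorem}

\begin{theorem} \label{t:A}
  For every $\Theta$ we have $(dh-1)A\leq(d-2)a+(2h-1)n$.
\end{theorem}

\paragraph{Theorem \ref{t:B} implies Theorem \ref{t:regular}.}
Replacing $h$ by $a$ and then by $1-a$, we get
\[ B\leq1+\frac{1-\ga_1}{1+\gb_1}\quad(\text{for }\ga_1\neq\infty),\qquad
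   B\leq\frac{\gb_1^{-1}+\ga_1^{-1}}{1+\gb_1^{-1}}\,. \]
For $m\geq2$ these bounds and \eqref{eq:dictionary} give \eqref{eq:regular_2}. For $m=1$ we have $1\leq B\leq2b+2(a-b)=2a$. So $\ga_1\leq1$, and the first bound and \eqref{eq:dictionary} give \eqref{eq:regular_1}.

\paragraph{Theorem \ref{t:A} implies Theorem \ref{t:uniform}.}
With $\rho=|\ga_1-1|$, Theorem \ref{t:A} reads
\[ A\leq\frac{d-2+n\rho}{d-2+\rho}\quad\text{if }\ga_1\leq1,\qquad
   A\leq\frac{d-2+n\rho}{d-2+(d-1)\rho}\quad\text{if }\ga_1\geq1, \]
the last fraction being $n/(d-1)$ for $\rho=\infty$. For $m\geq2$ these bounds and \eqref{eq:dictionary} give \eqref{eq:uniform_2}. For $m=1$ they give $1+\ga_2\geq\rho^{-1}+(n-1)^{-1}$ if $\ga_1\leq1$, and $\ga_2=\infty$ if $\ga_1\geq1$. Either way \eqref{eq:uniform_1} holds.

\paragraph{The original normalisation.}
Schmidt's exponents $\bPsi_p$, $\aPsi_p$ are defined in \cite{G_split} as the lower and upper limits of $\psi_1(s)+\ldots+\psi_p(s)$, where $e^{s\psi_i(s)}$ is the $i$-th minimum of the box $\xi\leq e^s$, $\eta\leq e^{-ms/n}$. That box is the ball $\|\vec z\|_R\leq e^s$ with $R=e^{ds/n}$, so $\psi_i(s)=\frac dnf_i(R)-1$. Consequently $dh=\max(n+n\aPsi_1,\,m-n\aPsi_1)$, and Theorems \ref{t:B} and \ref{t:A} take the form
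\[ \bPsi_2\leq2\bPsi_1+\frac{\aPsi_1-\bPsi_1}{h}\,,\qquad
   \aPsi_2\leq\frac{(d-2)\aPsi_1}{dh-1}\,. \]
These are Theorems 4 and 5 of \cite{G_split}, so we prove them as well.

\paragraph{Comparison with earlier proofs.}
German \cite{G_split,G_acta} bounds $\lambda_2$ by moving to an auxiliary value of the parameter at which $\lambda_1=\lambda_2$. He constructs such values by stretching a parallelepiped, estimates their position, and shows that they tend to infinity. The uniform theorem then takes a sign analysis in four cases and a separate argument for $\cL\cap\Z^d\neq\{\vec 0\}$. The passage back to $\ga_2$ and $\gb_2$ relies on Mahler's theory of compound bodies.

Our proof has none of these steps. Lemma \ref{l:main} below, which replaces Lemma 1 and Corollaries 1 and 2 of \cite{G_split}, is proved without moving the parameter, and its conclusion is linear with constant coefficients. We keep two of German's ideas: to distinguish the two kinds of facet on which a shortest vector can lie, and to combine the outcome with Minkowski's second theorem. The idea of playing a primitive vector against the definition of $\ga_1$ is used by Bugeaud and Laurent \cite[(5.4) and (6.8)]{BL}, for $\min(m,n)=1$ and at very good approximations, to bound regular exponents. We apply it at \emph{every} $R$, and this is what gives the uniform theorem. Compound bodies were also avoided by German and Moshchevitin \cite{GM}, in the proof of a different inequality, by means of a box with sides given by two different minima.

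\section{Proof of Theorems \ref{t:B}, \ref{t:A}} \label{sec:proofs}

\begin{lemma} \label{l:main}
  Let $\vec v$ be an integer point with $\|\vec v\|_R=\lambda_1$. Then, as $R\to\infty$,
  \begin{align}
    (1-a)f_1+af_2 & \leq a+o(1)\qquad\text{if }\ \xi(\vec v)=\lambda_1, \label{eq:xi} \\
    af_1+(1-a)f_2 & \leq a+o(1)\qquad\text{if }\ R\,\eta(\vec v)=\lambda_1. \label{eq:eta}
  \end{align}
\end{lemma}

\begin{proof}
  For $X,Y>0$ call the box $\cP(X,Y)=\{\vec z:\xi(\vec z)<X,\ \eta(\vec z)<Y\}$ \emph{empty} if it contains no nonzero integer point. Fix $\gamma$ with $0<\gamma<\ga_1$. There is a constant $c=c(\Theta,\gamma)$ such that
  \begin{equation} \label{eq:empty}
    X^\gamma Y\leq c\quad\text{for every empty box }\cP(X,Y).
  \end{equation}
  Indeed, for large $X$ a solution of \eqref{eq:first} with $t=X/2$ shows that $Y\leq(X/2)^{-\gamma}$. For bounded $X$ it is enough to note that $Y\leq1$, because of the integer points with $\vec x=\vec 0$, $|\vec y|=1$.

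  The point $\vec v$ is primitive, so every integer point of norm less than $\lambda_2$ is an integer multiple of $\vec v$. Both boxes
  \[ \cP(\lambda_1,\lambda_2/R)\qquad\text{and}\qquad\cP(\lambda_2,\lambda_1/R) \]
  consist of points of norm less than $\lambda_2$. Hence the first is empty if $\xi(\vec v)=\lambda_1$, and the second is empty if $R\,\eta(\vec v)=\lambda_1$. By \eqref{eq:empty} we get, respectively,
  \[ \gamma f_1+f_2\leq1+\frac{\ln c}{\ln R}\,,\qquad f_1+\gamma f_2\leq1+\frac{\ln c}{\ln R}\,. \]
  Divide by $1+\gamma$. The lemma follows, since $f_1$, $f_2$ are bounded by \eqref{eq:mink} and $(1+\gamma)^{-1}$ can be taken arbitrarily close to $a$.
\end{proof}

At a best approximation both \eqref{eq:xi} and \eqref{eq:eta} apply, and the stronger one gives Theorem \ref{t:B}. At an arbitrary $R$ at least one of them applies, and the weaker one gives Theorem \ref{t:A}.

\begin{proof}[Proof of Theorem \ref{t:B}]
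  If $\cL\cap\Z^d$ has rank at least two, then $\lambda_2$ is bounded and $a=b=B=0$. So assume that $\cL\cap\Z^d=\{\vec 0\}$.

  Let $0<\gamma<\gb_1$, and let $t>1$ be such that \eqref{eq:first} is solvable. Among its finitely many nonzero integer solutions choose $\vec v$ with the least $\eta(\vec v)$. Then $0<\eta(\vec v)<1$, which forces $\xi(\vec v)\geq1$. Put $R=\xi(\vec v)/\eta(\vec v)$, so that $R\geq t^\gamma$ and $R\geq\xi(\vec v)^{1+\gamma}$. A nonzero integer point of norm less than $\|\vec v\|_R$ would be a solution with a smaller $\eta$. Therefore
  \[ \lambda_1=\xi(\vec v)=R\,\eta(\vec v),\qquad f_1(R)\leq(1+\gamma)^{-1}. \]
  Letting $\gamma\to\gb_1$ and $t\to\infty$, we obtain a sequence of values $R\to\infty$ along which $f_1$ tends to its lower limit $b$ and both \eqref{eq:xi} and \eqref{eq:eta} hold. One of these two inequalities is $f_1+h(f_2-f_1)\leq a+o(1)$. Hence, along this sequence,
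  \[ f_1+f_2\leq2f_1+\frac{a-f_1}{h}+o(1)=2b+\frac{a-b}{h}+o(1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
  For every $R$ one of the two conditions in Lemma \ref{l:main} is met. Since $f_1\leq f_2$, each of \eqref{eq:xi} and \eqref{eq:eta} implies
  \[ hf_1+(1-h)f_2\leq a+o(1). \]
  Multiply this by $d-2$, multiply the inequality $f_1+(d-1)f_2\leq n$ from \eqref{eq:mink} by $2h-1\geq0$, and add. Both $f_1$ and $f_2$ acquire the coefficient $dh-1>0$:
  \[ (dh-1)(f_1+f_2)\leq(d-2)a+(2h-1)n+o(1). \]
  Passing to the upper limit completes the proof.
\end{proof}

\end{document}
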